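# The Produoidal Algebra of Monoidal Contexts is Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earnshaw, Hefford and Román proved that normalizing a cofree produoidal category yields monoidal contexts. We prove that normalizing *any* produoidal category yields a subalgebra of monoidal contexts. The axioms of normal produoidal categories are therefore complete for monoidal contexts, and their symmetric version is complete for lenses. For lenses, we also replace the two-step universal property by a single adjunction, whose unit is faithful. For monoidal contexts, we show that no such adjunction exists and that the embedding cannot be made full.

## I. Introduction

A monoidal context is a string diagram with holes. Holes may follow one another ($\triangleleft$), stand side by side ($\otimes$), or be filled with further contexts. Earnshaw, Hefford and Román [EHR24] showed that these operations make the contexts over a monoidal category $\mathbb C$ into a normal produoidal category $\mathcal M\mathbb C$. Their main theorem identifies it as the free normalization of the cofree produoidal category on $\mathbb C$,
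$$\mathcal M\mathbb C\cong\mathcal N\mathcal T\mathbb C.$$
They describe the lenses $\mathcal L\mathbb C$ over a symmetric monoidal category in the same way.

Two questions remain. Do the produoidal axioms account for every law that contexts obey? Can "free over cofree" be replaced by one universal property? We answer both.

### A. Hidden Laws

A universal property does not imply completeness. Spliced arrows, the one-dimensional contexts, are cofree among promonoidal categories. Yet consider two spliced arrows of the form
$$f_0;\square;f_1;\square;f_2;\square;f_3 .$$
If they agree after filling the first hole, their last two components agree. If they also agree after filling the last hole, they are equal. This law does not follow from the promonoidal axioms. Functions of several variables satisfy those axioms, and the Boolean functions $xyz$ and $0$ agree both when $x=0$ and when $z=0$.

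### B. From Cofree to Arbitrary

We show that monoidal contexts have no hidden laws of this kind. The main result (Theorem 5.2) can be summarized as follows.

> Every normal produoidal category is an algebra of monoidal contexts.

The proof has two parts. We first represent an arbitrary algebra by lenses whose wires vary with time. We then construct a loop that lets any wire pass from one side of a hole to the other, and use it to lift this representation from lenses to contexts.

### C. Related Work

*Universal properties.* The splice-contour adjunction is due to Melliès and Zeilberger [MZ22], and its produoidal version to [EHR24]; see also [Rom23]. Earnshaw and Román [ER24] give a left adjoint to *raw* optics, which are not quotiented by dinaturality. Wilson and Chiribella [WC26] prove that single-hole optics are initial among theories of holes over a fixed base. Our adjunction classifies maps *into* the quotiented lenses from any normal symmetric produoidal category.

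*Embeddings.* Wilson [Wil26] embeds operational quotients of higher-order circuit theories in strong profunctors. Wilson and Hefford [WH26] give a lax embedding of higher-order causal categories there. These results start from a theory already attached to a monoidal category. Ours starts from the axioms alone and lands in contexts themselves. We know of no earlier result of this kind.

*Borrowed ideas.* Our loop imitates the sliding property of the Kirby colour [RT91]. We build it from symbolic fresh names, in the spirit of Dolev and Yao [DY83], using a quotient like that of [BHMV95]. The obstruction to fullness adapts Williams' strong shift equivalence [Wil73].

### D. Contributions

Section II fixes notation and recalls coherence. Section III embeds normal produoidal categories in lenses (Theorem 3.2). Section IV constructs the loop, and Section V proves the embedding in monoidal contexts (Theorem 5.2). Section VI characterizes lenses as cofree (Theorem 6.2). Section VII shows that monoidal contexts are not cofree (Theorem 7.1) and that the embedding cannot be full (Theorem 7.2).

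## II. Layered Contexts

We write composition in diagrammatic order, treat monoidal categories as strict, and often omit $\otimes$ between objects. Produoidal categories and functors are as in [EHR24]. We require symmetries to commute with the laxators, as in [SS22].

A *shape* is an expression in the two tensors and their units in which no variable is repeated. Composing profunctors gives a set of *decompositions* $\mathbb V(A;E(X_1,\dots,X_n))$ for each shape $E$. In a duoidal category, this is a hom-set.

**Definition 2.1.** A produoidal functor is *faithful* if it is injective on each set of decompositions, of every shape. It is *full* if it is surjective on each of them. The *size* of a produoidal category is its number of objects, morphisms, splits and units.

Throughout, $\kappa$ is an infinite cardinal.

### A. Wires, Boxes and Substitution

A *layered shape* is a $\triangleleft$-product of $k\ge1$ *layers*, each a possibly empty $\otimes$-product of *holes*. Objects of $\mathcal M\mathbb C$ are pairs $X=(X^L,X^R)$. By Yoneda reduction, the contexts on $A$ of a layered shape have the following description [EHR24].

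A layer with holes $X_1,\dots,X_n$ has *wires* $M_0,\dots,M_n\in\mathbb C$. Its input is $M_0X_1^LM_1\cdots X_n^LM_n$, and its output is the same word with $R$ for $L$. There are $k+1$ *boxes*: morphisms from $A^L$ to the first input, from each output to the next input, and from the last output to $A^R$. These representatives are identified under *sliding* a morphism along a wire, from one box to the next.

In particular, two representatives are identified whenever there is a *ladder* between them: one morphism per wire, commuting with all boxes. An empty layer, unless it is the only layer, can be deleted by composing its two boxes.

Lenses have the same description with one wire per layer. For symmetric $\mathbb C$, gathering the wires gives a produoidal functor $\pi\colon\mathcal M\mathbb C\to\mathcal L\mathbb C$.

The *substitution* $a(b_h)$ fills each hole $h$ of $a$ with a context $b_h$. Contexts substituted in the same layer must have equally many layers, and they are placed side by side, layer by layer. In a normal duoidal category, $a(b_h)$ is the composite followed by the canonical map to this layered shape.

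**Lemma 2.2.** Let $\mathbb W$ be normal duoidal. An assignment of contexts, or of lenses, to its layered decompositions is a produoidal functor if it preserves identities, substitution and deletion of empty layers. An assignment of lenses is symmetric if it also preserves permutations within a layer.

*Proof.* Composition, the profunctor actions, both sides of each associator, and the laxators $\psi_2,\varphi_2$ are substitutions. Unitors are substitutions, possibly followed by a deletion. Identifying the units along $\varphi_0$ makes $\psi_0$ an inverse unitor. ∎

### B. Coherence

Write $p<_Eq$ or $p\mid_Eq$ when erasing the other variables of $E$ leaves $p\triangleleft q$ or $p\otimes q$, respectively.

**Theorem 2.3** (Coherence [BFSV03, SS22]). Let $E,E'$ be shapes in the same variables. In a normal duoidal category, any two canonical maps $E\to E'$ are equal. One exists exactly when

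1. $p<_Eq$ implies $p<_{E'}q$, and
2. $p\mid_Eq$ excludes $q\mid_{E'}p$.

In the symmetric case, the same holds without condition 2.

The non-symmetric statement is proved for strict tensors in [BFSV03], where it is also noted that strictness is no restriction.

**Lemma 2.4.** A normal produoidal category of size at most $\kappa$ has a faithful produoidal functor to a normal duoidal category of size at most $\kappa$. The same holds in the symmetric case.

*Proof.* Presheaves on $\mathbb V$ are duoidal under convolution [BS13], and they inherit normality and symmetry. By the Yoneda lemma, maps $yA\to E(yX_1,\dots,yX_n)$ are the decompositions of shape $E$. Take the duoidal subcategory these maps generate. ∎

### C. Scheduling and Sums

One-layer lenses form a symmetric monoidal category. Such a lens can be *scheduled* along any layered shape $\Lambda$ on its holes. We keep its top and bottom boxes, and add to the wire of each layer the outputs of earlier holes and the inputs of later holes. Sliding gives
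$$\mathrm{sch}_\Lambda(a)\big(\mathrm{sch}_{\Lambda_h}b_h\big)=\mathrm{sch}_{\Lambda'}\big(a;\textstyle\bigotimes_hb_h\big),\tag{1}$$
where $\Lambda'$ is the layered shape of the substitution.

Let $\mathbb C$ be additive and symmetric, with bilinear tensor. The *sum* $c\oplus c'$ of two parallel layered contexts or lenses takes the direct sum on every wire. Each box acts as in $c$ on the first summands, as in $c'$ on the second summands, and as zero on mixed summands. This is a commutative monoid law on equivalence classes.

**Lemma 2.5.**

1. In a lens with block-diagonal boxes, any set of blocks that vanish in one given box can be deleted.
2. Lenses of a layered shape form an abelian group. Composition and tensor of one-layer lenses are bilinear. Scheduling and $\pi$ are additive.
3. If $f$ is a morphism of $\mathcal M\mathbb C$, then $f(b\oplus b')=f(b)\oplus f(b')$.

*Proof.* For 1, delete the blocks below that box by a ladder of inclusions, and above it by a ladder of projections. For inverses, negate the top box. In $c\oplus(-c)$, slide $(1,-1)$ to the bottom box, which becomes zero, and apply 1. The rest is distributivity of $\otimes$ over $\oplus$, together, for $\pi$, with the ladder that includes the unmixed summands. ∎

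## III. Lenses are Complete

Distinct parallel splits may become equal once they are scheduled in sequence. To reproduce this with lenses, we use objects that vanish at certain times.

Each unit-free shape determines a directed network with a source and a target. A variable is an edge, $\triangleleft$ is series composition, and $\otimes$ is parallel composition. By induction on the shape $E$, a path from the target of $p$ to the source of $q$, possibly empty, implies $p<_Eq$.

Take $\kappa$ copies of every such network. Let $\Pi$ be the disjoint union of their vertices, ordered by reachability. A *support* is a set $S$ of edges from a single copy, possibly empty. Let $E_S$ be the shape obtained by erasing the other variables.

Let $\mathbb B$ be an additive symmetric monoidal category with direct sums of size at most $\kappa$, preserved by its tensor. Put $R=\bigoplus_\kappa I$, and assume that $\mathbb Z^{(\kappa)}\to\mathbb B(I,R)$ is injective. Abelian groups are an example. Give the functor category $\mathbb B^\Pi$ the pointwise tensor.

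**Definition 3.1** (Weights). The functor $\ell_S$ is $I$ at the vertices that lie weakly below the sources of all edges of $S$. The functor $r_S$ is $I$ at the vertices weakly above all their targets. Both are zero elsewhere, and their transitions are identities between nonzero values.

Thus $\ell_\varnothing=r_\varnothing=I$, and there are maps $I\to\ell_S$ and $r_S\to I$. For supports in the same copy, $\ell_S\ell_T=\ell_{S\cup T}$ and $r_Sr_T=r_{S\cup T}$. Moreover,
$$r_S\,\ell_T=0\quad\text{unless }p<q\text{ for all }p\in S,\ q\in T.\tag{2}$$
Define
$$H=\Big(\bigoplus_S\ell_S,\ \bigoplus_Sr_SR\Big).$$

**Theorem 3.2.** Let $\mathbb C\subseteq\mathbb B^\Pi$ be a full subcategory that contains the weights and is closed under tensor and sums of size at most $\kappa$. Every normal produoidal category $\mathbb V$ of size at most $\kappa$ has a faithful produoidal functor $G\colon\mathbb V\to\mathcal L\mathbb C$ sending every object to $H$. If $\mathbb V$ is symmetric, $G$ can be chosen symmetric.

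*Proof.* See Appendix A. ∎

## IV. Interlude: Crossing a Hole

A monoidal context records on which side of a hole each wire passes. We now construct a context that erases this information.

Take the free prop on generators $\mathsf{new}\colon0\to1$, $\mathsf{copy}\colon1\to2$, $\mathsf{test}\colon2\to0$, and $\kappa$ function symbols $n\to1$ for each $n\ge1$. To evaluate a closed circuit, assign distinct atoms to the occurrences of $\mathsf{new}$ and propagate formal terms. The value is $1$ if every test receives two equal terms, and $0$ otherwise.

Extend evaluation to integer linear combinations. Declare a combination $f$ to be zero if all closed circuits $u;(1\otimes f);v$ have value zero. These combinations form a monoidal ideal; call the quotient $\mathbb H$. Evaluation is multiplicative, so $\mathbb H(0,0)=\mathbb Z$.

Let $\mathbb B$ have as objects the formal sums $\bigoplus_k\mathsf A^{n_k}$ with at most $\kappa$ terms, where $\mathsf A$ is the generating object. Morphisms are matrices over $\mathbb H$ with finitely many nonzero entries for each source index. This category meets the assumptions of Section III.

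**Definition 4.1.** Let $\mathbb C_\kappa\subseteq\mathbb B^\Pi$ be the full subcategory generated by the weights and the constant functor $\mathsf A$ under tensor and sums of size at most $\kappa$. It is essentially small.

The *loop* $\varepsilon\in\mathcal M\mathbb C_\kappa(X;X)$ has both wires equal to $\mathsf A$. Its top box creates a name and copies it to both sides of the hole. Its bottom box tests the two names. A hole is *looped* if it has been filled with $\varepsilon$, and a context is looped if all its holes are.

**Proposition 4.2** (Crossing). We have $\pi\varepsilon=1$. For every object $K$, the two contexts from $(KX^L,KX^R)$ to $X$ that pass $K$ to the left and to the right of a looped hole are equal.

*Proof.* See Appendix B. ∎

**Corollary 4.3.** Every layered lens $c$ over $\mathbb C_\kappa$ has exactly one looped preimage $s(c)$ under $\pi$.

*Proof.* Put the wire of each layer on the far left and loop every hole. This respects sliding, so it defines $s$, and $\pi s=1$. In a looped context $d$, crossing moves every wire other than the loops to the far left. Hence $d=s(\pi d)$. ∎

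## V. Monoidal Contexts are Complete

The composite $sG$ is not a functor, since it sends identities to $\varepsilon$. We correct it by adding summands that each leave one hole unlooped. Substitution does not distribute over sums of contexts in general, but it does in the cases we need.

Call a context *tame* if it is a finite sum of contexts with at most one unlooped hole each.

**Lemma 5.1.** The following hold in $\mathcal M\mathbb C_\kappa$.

1. Finite sums of looped contexts are looped. If $b$ is tame, then $\varepsilon(b)$ is looped.
2. If $b_h$ is looped for all $h\ne j$, then $a(b_h)$ distributes over sums in $b_j$.
3. If every $b_h$ is tame, then $a(b_h)$ distributes over sums in $a$.

*Proof.* See Appendix C. ∎

**Theorem 5.2.** For every produoidal category $\mathbb V$ of size at most $\kappa$, there is a faithful produoidal functor
$$\mathcal N\mathbb V\longrightarrow\mathcal M\mathbb C_\kappa .$$
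In particular, all normal produoidal categories of size at most $\kappa$ embed in the monoidal contexts of one monoidal category.

*Proof.* See Appendix C. ∎

**Corollary 5.3** (Completeness).

1. An implication between equations of decompositions holds in every $\mathcal M\mathbb C$ if and only if it holds in every small normal produoidal category. The same is true of lenses and normal symmetric produoidal categories.
2. Two parallel decompositions of a small produoidal category $\mathbb V$ are identified in $\mathcal N\mathbb V$ if and only if every produoidal functor from $\mathbb V$ to monoidal contexts identifies them.

*Proof.* A faithful produoidal functor preserves the premises of an implication and reflects its conclusion. This gives 1. Every functor to monoidal contexts factors through the free normalization [EHR24], and Theorem 5.2 supplies one that makes no further identifications. This gives 2. ∎

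## VI. Lenses are Cofree

Let $\mathbb C$ be symmetric monoidal closed. Given a layered shape $\Lambda$, let $X_i$ be the tensor of the holes in layer $i$. Put $T_k=A^R$ and $T_{i-1}=[X_i^R,T_i]\otimes X_i^L$. Currying and Yoneda reduction, from the last layer upwards, give
$$\mathcal L\mathbb C(A;\Lambda)\cong\mathbb C(A^L,T_0).\tag{3}$$
For one hole, this formula appears in [Ril18].

The inverse of (3) chooses a representative with wires $[X_i^R,T_i]$. To substitute curried lenses, we substitute these representatives and curry again. Substitution is therefore given by terms in the language of symmetric monoidal closed categories. So are identities, deletions and permutations.

**Definition 6.1** (Normal contour). Let $\mathbb V$ be normal symmetric produoidal. Its *normal contour* $\mathcal K\mathbb V$ is the symmetric monoidal closed category with the following presentation.

- Each object $X$ gives two generating objects, $X^L$ and $X^R$.
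- Each morphism, unit or split gives a generator $A^L\to T_0$, typed as in (3).
- Each instance of functoriality, naturality, or preservation of an associator, unitor, laxator or symmetry gives the equation between the corresponding curried terms.

**Theorem 6.2.**

1. The normal contour is left adjoint to $\mathcal L$, as a functor from symmetric monoidal closed categories and strict closed functors to normal symmetric produoidal categories.
2. The unit $\mathbb V\to\mathcal L\mathcal K\mathbb V$ is faithful.
3. Let $\mathbb C$ be any small symmetric monoidal category, and let $\widehat{\mathbb C}$ be its presheaves under convolution. Symmetric produoidal functors $\mathbb V\to\mathcal L\mathbb C$ with a given object map $F$ correspond to strict closed functors $\mathcal K\mathbb V\to\widehat{\mathbb C}$ sending $X^L,X^R$ to $y(FX)^L,y(FX)^R$.

*Proof.* Every axiom of a symmetric produoidal functor into $\mathcal L\mathbb C$ is an equation between layered lenses, as in Lemma 2.2. By (3), such a functor is exactly an interpretation of the presentation in $\mathbb C$. Strict closed functors preserve (3), so the correspondence is natural. This proves 1, and the argument allows large targets.

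Theorem 3.2 gives a faithful symmetric functor $\mathbb V\to\mathcal L(\mathbf{Ab}^\Pi)$. Since $\mathbf{Ab}^\Pi$ is closed, this functor factors through the unit. This proves 2.

For 3, convolution gives
$$\widehat{\mathbb C}\big(yA,[yY,T]\otimes yX\big)\cong\int^{M\in\mathbb C}\mathbb C(A,MX)\times\widehat{\mathbb C}\big(y(MY),T\big).$$
By induction on layers, $\mathcal L\mathbb C\to\mathcal L\widehat{\mathbb C}$ is bijective on layered lenses. Now apply 1. ∎

## VII. Monoidal Contexts are Neither Cofree nor Fully Universal

One would like Theorem 6.2 to hold for monoidal contexts, and Theorem 5.2 to give a full embedding. Both statements are false.

**Theorem 7.1.** The functor $\mathcal M$ to normal produoidal categories has no left adjoint, even when restricted to symmetric monoidal closed categories. The functor $\mathcal L$ has no left adjoint on all symmetric monoidal categories.

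*Proof.* A commutative monoid gives a discrete monoidal category $\mathbb D$, an indiscrete one $\mathbb D'$, and a monomorphism $\mathbb D\to\mathbb D'$. All sets of contexts and lenses over $\mathbb D'$ are singletons. Right adjoints preserve monomorphisms. It therefore suffices to find a nonidentity, identity-on-objects produoidal endofunctor of $\mathcal M\mathbb D$ or $\mathcal L\mathbb D$. We obtain one by conjugating with an automorphism of a single object.

For contexts, take the group $\{\pm1\}$, so that $\mathbb D\to\mathbb D'$ is a strict closed functor. Conjugate by the automorphism of $(1,1)$ with wires $(-1,-1)$. This exchanges the two contexts from $(1,1)$ to $(-1,-1)$.

For lenses, take the multiplicative monoid $\{0,\pm1\}$. Conjugate by the automorphism of $O=(0,0)$ with wire $-1$. This exchanges the elements of $\mathcal L\mathbb D(O;O\otimes O)$ with wires $1$ and $-1$. ∎

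Let $\mathbf{Fin}^{op}$ be the opposite of finite sets, with both tensors given by the product of sets. It is normal duoidal, and its decompositions of any shape are functions of several variables.

**Theorem 7.2.** For every monoidal category $\mathbb C$, every produoidal functor $F\colon\mathbf{Fin}^{op}\to\mathcal M\mathbb C$ satisfies $F1\cong F2$. Hence its underlying functor is not fully faithful.

*Proof.* See Appendix D. ∎

**Proposition 7.3.** Some normal symmetric duoidal category has no full produoidal functor to any category of lenses.

*Proof.* Order the languages over $\{y,z\}$ by reverse inclusion. With shuffle as $\otimes$ and concatenation as $\triangleleft$, they form a normal symmetric duoidal category; compare [Gis88]. Let $X$ be the palindromes, $Y=\{y\}$ and $Z=\{z\}$. There are morphisms $X\to Y\triangleleft X\triangleleft Y$ and $X\to Z\triangleleft X\triangleleft Z$. Let $a,b$ represent their images.

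Run $a$ up to its middle hole, and use the input of that hole to start $b$. Run $b$ up to its own middle hole, and leave that hole open. Use its output to finish $a$, and the result of $a$ to finish $b$. This is a lens on the image of $X$ of shape $Y\triangleleft Z\triangleleft X\triangleleft Y\triangleleft Z$. It has no preimage, because $yzyz$ is not a palindrome. ∎

## VIII. Conclusions

Normal produoidal categories axiomatize exactly the equational implications of monoidal contexts, and their symmetric versions do the same for lenses. Lenses have, in addition, a one-step universal property. For monoidal contexts, the two steps of [EHR24] cannot be merged into a right adjoint.

### A. Further Work

**Recognition.** We have not characterized the normal produoidal categories that are *equivalent* to some $\mathcal M\mathbb C$. Theorem 7.2 gives a necessary condition.

**Fullness for lenses.** Proposition 7.3 uses five holes. It does not exclude an embedding in lenses that is full on morphisms, units and binary splits.

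## Appendix A. Lenses are Complete

*Proof of Theorem 3.2.* By Lemma 2.4, we may work with a normal duoidal category $\mathbb W$. Label the edges by objects of $\mathbb W$ so that every labelled unit-free shape occurs. Each $E_S$ now also denotes an object. In the symmetric case, canonical maps may use the symmetry.

**Values.** Let $Q$ be the polynomial ring over $\mathbb Z$ in $\kappa$ variables, and put
$$\Gamma_S(Z)=\mathbb Z[\mathbb W(Z,E_S)]\oplus Q.$$
This group is free of rank $\kappa$. Choose a basis of each, so that multilinear maps between these groups give morphisms $R^{\otimes n}\to R$.

A tuple $\mathbf S=(S_h)$, indexed by the variables of a shape $\Lambda$, is *admissible* if the $S_h$ are disjoint, their union $S$ is a support, and there is a canonical map $\Lambda(E_{S_h})\to E_S$. For $a\colon A\to\Lambda(Z_h)$ and admissible $\mathbf S$, define
$$a_{\mathbf S}\colon\bigotimes_h\Gamma_{S_h}(Z_h)\to\Gamma_S(A),\qquad\bigotimes_h(v_h,q_h)\mapsto\Big(a;\Lambda(v_h);\mathrm{can},\ \prod_hq_h\Big).$$

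**A first assignment.** Let $g(a)\colon H\to\bigotimes_hH$ be the one-layer lens with wire $\bigoplus_{\mathbf S}I$, indexed by admissible tuples. On block $\mathbf S$, its boxes are
$$H^L\to\ell_S=\bigotimes_h\ell_{S_h}\to\bigotimes_hH^L,\qquad\bigotimes_hH^R\to\bigotimes_hr_{S_h}R\xrightarrow{a_{\mathbf S}}r_SR\to H^R,$$
where the unlabelled maps are projections and inclusions. The top box is defined because each support is the union of only finitely many tuples.

Let $b_h$ have shape $\Lambda_h$. The wire of $g(a);\bigotimes_hg(b_h)$ is indexed by $\mathbf S$ and by tuples $\mathbf T_h$. Its top box lands in the blocks where each $S_h$ is the union of $\mathbf T_h$, so we can delete the others. The conditions in Theorem 2.3 concern pairs of variables. Hence the remaining blocks are indexed by the tuples $\mathbf T$ admissible for the nested shape $\Lambda(\Lambda_h)$. Their value maps are $(\bigotimes_h(b_h)_{\mathbf T_h});a_{\mathbf S}$.

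In particular, $\beta=g(1_Z)$ is an idempotent. It is independent of $Z$, and
$$\beta;g(a)=g(a)=g(a);\textstyle\bigotimes_h\beta.$$

Let $\Lambda'$ be the layered shape of $a(b_h)$. We claim that
$$\mathrm{sch}_{\Lambda'}\big(g(a);\textstyle\bigotimes_hg(b_h)\big)=\mathrm{sch}_{\Lambda'}\,g(a(b_h)).\tag{4}$$
A tuple admissible for $\Lambda'$ is admissible for $\Lambda(\Lambda_h)$, and its two value maps agree by naturality and coherence. It remains to delete the other blocks on the left.

Sliding the inclusions down and the projections up, we may assume that block $\mathbf T$ carries $r_{T_k}R$ for each earlier hole $k$ and $\ell_{T_k}$ for each later hole. Suppose that $\mathbf T$ is not admissible for $\Lambda'$. Two holes in one layer of $\Lambda'$ have the same relative position in $\Lambda(\Lambda_h)$. The failure therefore involves a hole $k$ in an earlier layer than a hole $k'$. By (2), $r_{T_k}\ell_{T_{k'}}=0$. On this block, any box between those layers factors through an object containing that factor, so it vanishes. Lemma 2.5, applied once per box, proves (4).

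**Restoring identities.** Define $e_Z\colon(I,I)\to H$ with trivial wire. Its top box includes $\ell_\varnothing$. Its bottom box projects to $\Gamma_\varnothing(Z)$, then to $Q$, and takes the constant term. Since the constant term is multiplicative,
$$e_A;g(a)=\textstyle\bigotimes_he_{Z_h},\qquad\text{and so}\qquad e_Z;\beta=e_Z.$$
Let $\theta_j$ be the tensor of $1-\beta$ at hole $j$ with $e_{Z_h}$ at every other hole. Put
$$G_1(a)=g(a)+\sum_j\theta_j,\qquad G(a)=\mathrm{sch}_\Lambda G_1(a).$$
Then $G(1)=1$. From $\beta;\theta_j=0$ and the identities above, we get
$$\beta;G_1(b)=g(b),\qquad(1-\beta);G_1(b)=\sum_k\theta_k,\qquad e;G_1(b)=\bigotimes_ke.\tag{5}$$
Consequently,
$$G_1(a);\bigotimes_hG_1(b_h)=g(a);\bigotimes_hg(b_h)+\sum_k\theta_k,$$
where $k$ ranges over the holes of the composite. By (1) and (4), $G$ preserves substitution. Its definition commutes with deletion of empty layers and, in the symmetric case, with permutations. By Lemma 2.2, it is a produoidal functor.

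**Faithfulness.** For a unit $a$, the morphism $G(a)$ sends the generator of $\ell_\varnothing$ to $(a,1)$, so it determines $a$. By the unitors, it remains to treat a labelled unit-free shape. Choose a copy of its network.

Consider a subshape with edges $S$, source $\alpha$ and target $\omega$. For $v\colon Z\to E_S$, let
$$x_v\colon H^L(\alpha)\to H^R(\omega)$$
send the generator of $\ell_S(\alpha)=I$ to $(v,0)$ in the summand $S$, and kill the other summands.

A decomposition in $\mathcal L\mathbb C$ is represented by a tree of morphisms and splits. Evaluate it as follows. Fill each leaf with the map $x_1$ of its identity. Evaluate the top and bottom boxes of each node at the source and target of its subnetwork. Evaluate the middle box of a sequential split at the joining vertex. Interpret wires by their transition maps.

Naturality makes this evaluation invariant under sliding. Functoriality of the wires makes it invariant under moving a lens from one node to an adjacent node. It is thus defined on decompositions.

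Fill the holes of $G(a)$ with maps $x_{v_h}$ belonging to the subshapes of a node. The terms $\theta_j$ contribute zero, since $\beta$ fixes each $x_v$. In $g(a)$, only the block given by the supports of the $v_h$ survives. The weights on its wires are $I$ at both ends, so the result is $x_{a;\Lambda(v_h)}$.

Any decomposition $v$ is represented by the morphism $v$ followed by a tree of identity splits. By induction, $G(v)$ evaluates to $x_v$, which determines $v$. ∎

## Appendix B. Crossing a Hole

*Proof of Proposition 4.2.* Creating, copying and testing a name has value $1$, so $\pi\varepsilon=1$.

We need one equation of $\mathbb H$. Let $x$ be a tuple of inputs, $z$ a new name and $h$ a function symbol. Then the circuits
$$x\mapsto(x,z,z)\qquad\text{and}\qquad x\mapsto(x,h(x,z),h(x,z))\tag{6}$$
are equal. Indeed, in a closed circuit, replacing the first by the second applies the substitution $\sigma\colon z\mapsto h(x,z)$ to all subsequent terms. This substitution is injective, by induction on terms. The only case to check is $\sigma z=\sigma t$ with $t\ne z$. It would force the last argument of $t$ to have image $z$, which is not in the image of $\sigma$. So all tests keep their outcomes.

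Write $K=\bigoplus_kw_k\mathsf A^{n_k}$ with $w_k=\ell_kr_k$, where $\ell_k$ and $r_k$ are products of weights of the two kinds. For families of weights with $u_kv_k=w_k$, define a context $\rho(u,v)$ with wires
$$\bigoplus_ku_k\mathsf A^{n_k+1}\qquad\text{and}\qquad\bigoplus_kv_k\mathsf A^{n_k+1}.$$
On summand $k$, its top box takes $x$, creates $z$, and sends $(x,z)$ to summand $k$ on both sides. Its bottom box vanishes on unequal summands. On equal summands, it tests $(x,z)=(x',z')$ and returns $x$.

Choose distinct function symbols $h_k$ of arity $n_k+1$. Consider the maps
$$(x,z)\mapsto(x,h_k(x,z))\ \text{ on the left},\qquad(x,z)\mapsto h_k(x,z)\ \text{ on the right}.$$
They form a ladder from $\rho(w,I)$ to the context that passes $K$ to the left of $\varepsilon$. The top boxes commute by (6). The bottom boxes commute because $h_k(x,z)=h_{k'}(x',z')$ holds exactly when $k=k'$, $x=x'$ and $z=z'$. Symmetrically, $\rho(I,w)$ passes $K$ to the right.

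Finally, the maps $I\to\ell_k$ and $r_k\to I$ give ladders
$$\rho(w,I)\to\rho(w,\ell)\leftarrow\rho(w,w)\to\rho(\ell,w)\leftarrow\rho(I,w).$$
So the two contexts are equal. ∎

## Appendix C. Monoidal Contexts are Complete

Let $J$ be a finite set, and call $\mathsf F=\bigoplus_JI$ a *flag*. Flags can be copied by $j\mapsto(j,j)$. They can be compared by the transposed map, which kills unequal pairs.

Let $(c^j)_{j\in J}$ be representatives with the same wires. This can always be arranged by including each wire in a direct sum and extending the boxes by zero. Let $W$ be a set of wires whose layers form a nonempty interval, and assume that the boxes not touching $W$ are independent of $j$.

Define $\Sigma_Wc$ by adding a flag to each wire in $W$. Each box touching $W$ becomes the sum over $j$ of its version in $c^j$, with incoming flags projected to $j$ and outgoing flags set to $j$. When $W$ contains every wire, $\Sigma_Wc=\bigoplus_jc^j$.

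**Lemma C.1** (Spreading). Adding a wire to $W$ does not change $\Sigma_Wc$ in either of these cases.

1. It is separated from a wire of $W$ by one hole, which carries the same loop in every $c^j$.
2. Its layer does not meet $W$ and is adjacent to a layer that does.

*Proof.* In the first case, move the new flag across the loop. One wire now carries two flags, copied above and compared below. Slide the copy down to cancel the comparison.

In the second case, the farther box is independent of $j$. It only discards the new flag, or creates it as a sum over $j$. Slide that map to the nearer box. ∎

*Proof of Lemma 5.1.*

**Part 1.** The wires of the loops distribute over direct sums, so sums of looped contexts are looped. By Lemma 2.5, we may then assume that $b$ has at most one unlooped hole. If it has none, there is nothing to prove.

Otherwise, consider the outer loop in $\varepsilon(b)$. In every layer except that of the unlooped hole, move its right wire to the far left. Its creation now slides down to the box above the exceptional layer, and its test slides up to the box below. Within that layer, move its two wires inwards until they surround the unlooped hole.

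**Part 2.** Substituting a sum at one hole gives $\Sigma_Wc$, where $c$ is the family of separate substitutions and $W$ consists of the wires contributed by that sum. Every hole outside the sum is looped. Lemma C.1 therefore extends $W$ to all wires.

**Part 3.** Let $a=\bigoplus_{j\in J}a^j$. For a context $b$, let $b^\sharp$ add a flag to its outer input, its outer output and every wire. Each box compares its incoming flags and copies the result to its outgoing flags. Put $\phi=1^\sharp$.

We claim that $\phi(b)=b^\sharp$ for tame $b$. Both sides distribute over sums in $b$, so assume that $b$ has at most one unlooped hole. Move and slide the two wires of $\phi$ as in Part 1. This leaves a flag on the leftmost wire of each layer, and on the rightmost wire of the exceptional layer if there is one. Lemma C.1 spreads these flags to all wires, proving the claim.

Let $\hat a$ be $a$, modified to send a copy of its flag into each hole and to compare the flag returned. For any contexts $b_h$,
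$$\hat a(b_h^\sharp)=\bigoplus_ja^j(b_h).\tag{7}$$
To see this, note that each wire on the left carries at least one flag. Suppose that the flags agree within each incoming wire of a box. That box then forces all of them to agree, since consecutive contexts $b_h$ share a wire, and it gives their value to all outgoing flags. The top box also produces equal flags. Thus the maps that copy the flag form a ladder from the right side of (7) to the left.

Taking $b_h=1$ in (7) gives $a=\hat a(\phi,\dots,\phi)$. For tame $b_h$, we conclude that
$$a(b_h)=\hat a(\phi(b_h))=\hat a(b_h^\sharp)=\bigoplus_ja^j(b_h).\qquad∎$$

*Proof of Theorem 5.2.* Decompositions in $\mathcal N\mathbb V$ are classes of finite tuples from $\mathbb V$, so its size is at most $\kappa$. By Lemma 2.4, it suffices to embed a normal duoidal category $\mathbb W$. Take $G\colon\mathbb W\to\mathcal L\mathbb C_\kappa$ from Appendix A. Each $e_Z$ has trivial wire, so it is also a context.

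For a hole $j$ of a layered shape, define a context $\vartheta_j$. It sends the outer input to $j$ and the output of $j$ to the outer output, using the leftmost wires of the other layers. It fills every other hole $h$ with $e_{Z_h}(\varepsilon)$.

Call a context *standard* if it equals $(\bigoplus_j\vartheta_j)\oplus c$ for some looped $c$. Standard contexts are tame. By Corollary 4.3 and the group law on lenses, each lens of this type has exactly one standard preimage. Define
$$F(a)=\Big(\bigoplus_j\vartheta_j\Big)\oplus s\Big(G(a)-\sum_j\pi\vartheta_j\Big),$$
so that $\pi F=G$. This commutes with deletion of empty layers. It preserves identities, because inclusions give a ladder from $1$ to $1\oplus s(0)$.

To prove that $F$ preserves substitution, it suffices to show that $F(a)(Fb_h)$ is standard. By Lemma 5.1(3), we can treat each summand of $F(a)$ separately. The looped summand gives a looped context, by Lemma 5.1(1).

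In the summand $\vartheta_j$, each hole $h\ne j$ receives $e(\varepsilon(Fb_h))$, which is looped. By (5) and Corollary 4.3, this context just places $e(\varepsilon)$ in each of its holes. Lemma 5.1(2) now distributes the substitution over the summands of $Fb_j$.

The looped summand of $Fb_j$ gives a looped context. A summand $\vartheta_k$ gives the context $\vartheta_k$ of the composite shape, up to the position of its wires in the layers not containing $k$. All holes in those layers are looped, so that position is irrelevant.

Each hole $k$ of the composite arises exactly once, and the other summands add up to a looped context. The composite is therefore standard. By Lemma 2.2, $F$ is a produoidal functor. It is faithful because $\pi F=G$ is. ∎

## Appendix D. The Obstruction to Fullness

*Proof of Theorem 7.2.* Let $\sim$ be the equivalence relation on endomorphisms of $\mathcal M\mathbb C$ generated by $P;Q\sim Q;P$. It is preserved by squaring. Moreover, $1_X\sim1_Y$ implies $X\cong Y$. Indeed, given a chain with $f_{i-1}=P_i;Q_i$ and $f_i=Q_i;P_i$, the morphisms $P_1;\dots;P_n$ and $Q_n;\dots;Q_1$ have composites $f_0^n$ and $f_n^n$.

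**Shifting.** Let $r=(t,b)$ represent an endomorphism of $Y$, with wires $M,N$. Let $\mathrm{Sh}(r)$ be the endomorphism of $(Y^L,MY^R)$ with the same wires, top box $t$, and bottom box
$$1_M\otimes b\colon M(MY^R)N\to MY^R.$$
Sliding on the right wire of $r$ does not change $\mathrm{Sh}(r)$.

For the left wire, suppose that $t$ has left wire $M$, that $b$ has left wire $M'$, and that $m\colon M\to M'$. Let $D=(t,1_M\otimes b)$, a context from $(Y^L,MY^R)$ to $(Y^L,M'Y^R)$. Let $\bar m=(1,m\otimes1)$ be the context with trivial wires in the opposite direction. Omitting identities,
$$D;\bar m=\mathrm{Sh}(t,\,m;b),\qquad\bar m;D=\mathrm{Sh}(t;m,\,b).$$
Hence the $\sim$-class of $\mathrm{Sh}(r)$ depends only on the context represented by $r$.

For representatives with the same wires, let $\Theta(r_1,r_2)$ be the class of $\mathrm{Sh}(r_1);\mathrm{Sh}(r_2)$. The relation $\bar m_1;D_1;\bar m_2;D_2\sim D_1;\bar m_2;D_2;\bar m_1$ says that morphisms on left wires slide crosswise:
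$$\Theta\big((t_1;m_1,\,b_1),(t_2;m_2,\,b_2)\big)=\Theta\big((t_1,\,m_2;b_1),(t_2,\,m_1;b_2)\big).\tag{8}$$
Morphisms on right wires slide within each representative.

Shifting also respects $\sim$. Let $P=(p_0,p_1)\colon X\to Y$ and $Q=(q_0,q_1)\colon Y\to X$ have left wires $M$ and $M'$. The contexts $(p_0,1_{MM'}\otimes p_1)$ and $(q_0,1_{M'M}\otimes q_1)$ run between $(X^L,MM'X^R)$ and $(Y^L,M'MY^R)$. Their two composites are $\mathrm{Sh}(P;Q)$ and $\mathrm{Sh}(Q;P)$.

**Passing on both sides.** Regard the Boolean function $(u+w)y$, with addition modulo two, as a decomposition of the set $2$ in each of the shapes
$$u\otimes y\otimes w,\qquad y\otimes u\otimes w,\qquad(u\otimes w)\triangleleft y,\qquad w\triangleleft y\triangleleft u.$$
Call their images $c_1,c_2,k,k'$. Since $F$ preserves canonical maps, both $c_1$ and $c_2$ are sent canonically to $k$ and to $k'$.

Choose a representative of $k$. Filling the holes $u,w$ with the images of two constants gives a representative $r(u,w)$ of an endomorphism of $F2$. Put
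$$\Theta_k(u_1,w_1;u_2,w_2)=\Theta\big(r(u_1,w_1),r(u_2,w_2)\big).$$
This is independent of the representative. Slides in the other layer do not change $r(u,w)$. Slides in the layer of $y$ move the same morphism in both arguments, which preserves $\Theta$ by (8) and the rule for right wires. Define $\Theta_{k'}$ in the same way.

Compute both invariants from a representative of $c_2$. The constant $u_i$ lies on the right wire of $y$, in the top box for $k$ and in the bottom box for $k'$. Thus $\Theta_k=\Theta_{k'}$. Now compute them from $c_1$. The constant lies on the left wire, so (8) gives
$$\Theta_k(u_1,w_1;u_2,w_2)=\Theta_{k'}(u_2,w_1;u_1,w_2).$$
In particular,
$$\Theta_k(0,0;1,1)=\Theta_k(1,0;0,1).\tag{9}$$

**The isomorphism.** The context $k$ is obtained by substituting the image of $u+w$ into the image of $xy$, of shape $x\triangleleft y$. With the resulting representative, $r(u,w)=r_{u+w}$, where $r_x$ represents $F(y\mapsto xy)$. So (9) says that $\mathrm{Sh}(r_0)^2\sim\mathrm{Sh}(r_1)^2$.

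The representative $r_1$ gives the identity, so $\mathrm{Sh}(r_1)\sim1_{F2}$. The constant function is an idempotent that splits through the singleton, so $\mathrm{Sh}(r_0)\sim1_{F1}$. Therefore $1_{F1}\sim1_{F2}$, and $F1\cong F2$. ∎
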